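\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sA}{\mathsf A}
\newcommand{\iu}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Friedlander's inequality in linear elasticity]{Neutral subspaces for $M$-functions with applications to Friedlander's inequality in linear elasticity}
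\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the free and the clamped vibrations of a homogeneous elastic body by means of the $M$-function that takes boundary displacements to tractions. For an isotropic body occupying any bounded Lipschitz domain in $\R^d$, $d\ge2$, we prove that the $k$-th \emph{nonzero} free eigenvalue is strictly below the $k$-th clamped eigenvalue, for every $k$. This is Friedlander's inequality with the index shifted by $d(d+1)/2$, the dimension of the space of rigid motions. The non-strict inequality is obtained for all anisotropic materials in the plane, and for cubic and many transversely isotropic materials in space. The strict inequality also holds for the Stokes operator.
\end{abstract}

\maketitle

\section{Introduction}

Inequalities between the Neumann eigenvalues $0=\lambda_1^N<\lambda_2^N\le\cdots$ and the Dirichlet eigenvalues $\lambda_1^D\le\lambda_2^D\le\cdots$ of the Laplacian go back to P\'olya \cite{Po52} and Payne \cite{Pa55}. Levine and Weinberger \cite{LW86} treated convex domains in every dimension, and Friedlander \cite{Fr91} showed, without any convexity, that
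\begin{equation}\label{1.1}
\lambda^N_{k+1}\le\lambda_k^D\quad\text{for all }k\ge1 .
\end{equation}
He identified the difference of the two counting functions with the number of negative eigenvalues of the Dirichlet-to-Neumann map, which is the $M$-function of the problem, and tested this map with a plane wave. The counting formula was developed further by Mazzeo \cite{Ma91}, Safarov \cite{Sa08} and Arendt and Mazzeo \cite{AM12}. Filonov \cite{Fi04} found a short variational proof that gives strict inequality. For recent progress on simply connected planar domains we refer to Rohleder \cite{Ro26}.

Inequality \eqref{1.1} says that the $k$-th nonzero Neumann eigenvalue does not exceed the $k$-th Dirichlet eigenvalue. For systems and for operators of higher order the Neumann realisation has a larger kernel, so the same assertion calls for a larger shift of the index. Provenzano \cite{Pr19} obtained the shift $m$ for $(-\Delta)^m$ and conjectured that it can be raised to the dimension of the kernel; see also Lotoreichik \cite{Lo23}. Denis and ter Elst \cite{DE22} obtained the shift $1$ for Stokes operators. The de Rham complex is considered by Fries, Goffeng and Miranda \cite{FGM24}.

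In linear elasticity the kernel of the traction-free realisation consists of the rigid motions and has dimension
\[
n=\tfrac12d(d+1).
\]
The question is then whether the free eigenvalues $\lambda_k^N$ and the clamped eigenvalues $\lambda_k^D$ of a body of arbitrary shape satisfy
\begin{equation}\label{1.2}
\lambda^N_{k+n}\le\lambda_k^D\quad\text{for all }k\ge1 .
\end{equation}
Counting formulae for elastic boundary maps are discussed by Levitin, Monk and Selgas \cite{LMS21}. The two-term asymptotics of Capoferri, Friedlander, Levitin and Vassiliev \cite{CFLV23} give information for large $k$ on smooth domains, under conditions on the billiards. To our knowledge \eqref{1.2} has remained open, even for isotropic bodies in the plane.

In this paper we prove \eqref{1.2} for isotropic materials in every dimension $d\ge2$, with strict inequality, and for all materials when $d=2$. The domain is only assumed to be bounded and Lipschitz. We also prove it for cubic crystals and an open set of transversely isotropic materials when $d=3$, and for the Stokes operator with the stress-free condition. We do not settle \eqref{1.2} for a general anisotropic material in dimension $d\ge3$. There we obtain the shift $d$, and the shift $4$ if $d=3$ and the material has a plane of symmetry.

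The proof requires, at each frequency, an $n$-dimensional space of solutions on which the form of the $M$-function vanishes. Plane waves with a common direction supply $d$ dimensions, corresponding to the translations. To account for the rotations as well, we attach one wave to each of the $n$ edges of a simplex. These waves solve an equation $\eps(u)=\iu\Gamma u$, where $\eps(u)$ is the strain and $\Gamma$ is constant, and so form a deformation of the rigid motions. The geometric background is the projective invariance of the strain operator, explained by Eastwood \cite{Ea00}, but the proofs below do not depend on that theory.

\medskip\noindent
{\bf Plan of the paper.}
Section 2 is abstract. We recall the counting formula for the $M$-function and show, following Friedlander and Filonov, how neutral subspaces lead to eigenvalue inequalities.

In Section 3 these subspaces are constructed for the elasticity operator. The simplex construction settles the isotropic case (Theorem \ref{T:iso}). For anisotropic materials in the plane we find $\Gamma$ by a winding number argument and solve the resulting overdetermined system (Theorem \ref{T:plane}).

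Section 4 treats three-dimensional crystals and the Stokes operator.

\section{$M$-functions and neutral subspaces}

\subsection{Two realisations and their $M$-function}

Let $\V$ be a complex Hilbert space, compactly embedded in a Hilbert space $H$, and let $\V_0$ be a closed infinite-dimensional subspace of $\V$. Let $a$ be a nonnegative Hermitian form on $\V$ such that $a(u,u)+\|u\|_H^2$ is equivalent to $\|u\|_\V^2$, and assume that $a(u,u)>0$ for $0\ne u\in\V_0$.

The form $a$ on $\V$, resp.\ on $\V_0$, defines a selfadjoint operator $A_N$, resp.\ $A_D$, with compact resolvent in the $H$-closure of that space. Their eigenvalues, in increasing order and repeated according to multiplicity, are denoted $\lambda_k^N$ and $\lambda_k^D$; note that $\lambda_1^D>0$. We write $N_N(\lambda)$ and $N_D(\lambda)$ for the numbers of eigenvalues strictly below $\lambda$. For real $\lambda$ put
\begin{gather*}
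a_\lambda(u,v)=a(u,v)-\lambda(u,v)_H,\\
Z_\lambda=\{z\in\V\mid a_\lambda(z,v)=0\text{ for all }v\in\V_0\},\\
K_D(\lambda)=\ker(A_D-\lambda),\qquad K_N(\lambda)=\ker(A_N-\lambda).
\end{gather*}
Then $Z_\lambda\cap\V_0=K_D(\lambda)$, and $K_N(\lambda)$ consists of the vectors that are $a_\lambda$-orthogonal to all of $\V$.

When $\lambda$ is not an eigenvalue of $A_D$, the Fredholm alternative gives the $a_\lambda$-orthogonal decomposition
\begin{equation}\label{2.1}
\V=\V_0\dotplus Z_\lambda .
\end{equation}
The quotient map $\gamma:\V\to\V/\V_0$ is then bijective on $Z_\lambda$. The \emph{$M$-function} is the operator from $\V/\V_0$ to its antidual defined by
\[
\langle M(\lambda)\gamma z,\gamma z'\rangle=a_\lambda(z,z'),\qquad z,z'\in Z_\lambda .
\]
Let $n_-(M(\lambda))$ be the largest dimension of a subspace on which this form is negative definite. The next lemma is the abstract form of Friedlander's formula; cf.\ \cite{Fr91,Sa08}.

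\begin{lemma}\label{L:count}
If $\lambda\in\R$ is not an eigenvalue of $A_D$, then
\[
n_-(M(\lambda))=N_N(\lambda)-N_D(\lambda).
\]
\end{lemma}

\begin{proof}
For a subspace $X$, let $\ind X$ be the largest dimension of a subspace of $X$ on which $a_\lambda$ is negative definite. By the min-max principle, $\ind\V=N_N(\lambda)$ and $\ind\V_0=N_D(\lambda)$. By definition, $\ind Z_\lambda=n_-(M(\lambda))$, and this number is finite.

Choose maximal negative subspaces in $\V_0$ and in $Z_\lambda$. By \eqref{2.1}, $a_\lambda$ is negative definite on their sum. By maximality, it is nonnegative on their $a_\lambda$-orthogonal complements in $\V_0$ and $Z_\lambda$, hence on the sum of these complements. Thus $\ind\V=\ind\V_0+\ind Z_\lambda$.
\end{proof}

\subsection{Neutral subspaces}

\begin{definition}
A subspace $F\subset Z_\lambda$ is \emph{neutral} if $a_\lambda(f,f')=0$ for all $f,f'\in F$.
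\end{definition}

For $\dim F=1$ and the Laplacian, the following argument is Filonov's \cite{Fi04}.

\begin{lemma}\label{L:fil}
Let $F\subset Z_\lambda$ be neutral and of dimension $m$. Assume that
\[
K_D(\lambda)\cap K_N(\lambda)=\{0\},\qquad F\cap\bigl(K_D(\lambda)+K_N(\lambda)\bigr)=\{0\}.
\]
Then $N_N(\lambda)\ge N_D(\lambda)+\dim K_D(\lambda)+m$.
\end{lemma}

\begin{proof}
Let $E\subset\V_0$ be spanned by the eigenvectors of $A_D$ with eigenvalues $\le\lambda$. The sum $X=E+F+K_N(\lambda)$ is direct. Indeed, suppose that $e+f+g=0$ with terms in the three spaces. Then $e\in\V_0\cap Z_\lambda=K_D(\lambda)$. The second hypothesis gives $f=0$, and the first gives $e=g=0$.

The three spaces are mutually $a_\lambda$-orthogonal, and $a_\lambda$ vanishes on the last two. Hence $a_\lambda(u,u)\le0$ on $X$. The min-max principle now gives
\[
\dim E+m+\dim K_N(\lambda)\le N_N(\lambda)+\dim K_N(\lambda).
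\]
Since $\dim E=N_D(\lambda)+\dim K_D(\lambda)$, the assertion follows.
\end{proof}

This leads to the criterion that we shall apply.

\begin{proposition}\label{P:abs}
Assume that for every $\lambda>0$ the space $Z_\lambda$ contains a neutral subspace of dimension $m$.

{\rm (i)} We have $\lambda^N_{k+m}\le\lambda_k^D$ for all $k\ge1$. Moreover, $n_-(M(\lambda))\ge m$ for every $\lambda>0$ that is not an eigenvalue of $A_D$.

{\rm (ii)} Assume in addition that, for every $\lambda>0$, we have $K_D(\lambda)\cap K_N(\lambda)=\{0\}$ and $Z_\lambda$ contains infinitely many $m$-dimensional neutral subspaces whose sum is direct. Then $\lambda^N_{k+m}<\lambda_k^D$ for all $k\ge1$.
\end{proposition}

\begin{proof}
(i) If $\lambda>0$ lies outside both spectra, Lemma \ref{L:fil} gives $N_N(\lambda)\ge N_D(\lambda)+m$. The counting functions are left continuous, so this holds for all $\lambda>0$. The statement on $M(\lambda)$ follows from Lemma \ref{L:count}. For $\lambda>\lambda_k^D$ we get $\lambda^N_{k+m}<\lambda$, and we let $\lambda$ decrease to $\lambda_k^D$.

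(ii) Take $\lambda=\lambda_k^D$. The finite-dimensional space $K_D(\lambda)+K_N(\lambda)$ can meet only finitely many of the given subspaces nontrivially. Lemma \ref{L:fil}, applied to one of the others, gives $N_N(\lambda)\ge k+m$.
\end{proof}

\section{Applications to linear elasticity}

\subsection{Preliminaries}\label{S:prel}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with Lipschitz boundary. Let $\Sym_d$ be the space of real symmetric $d\times d$ matrices. We use the notation
\[
X:Y=\sum_{j,l}X_{jl}Y_{jl},\qquad \xi\odot p=\tfrac12(\xi\otimes p+p\otimes\xi).
\]
The products $X:Y$ and $p\cdot q$ are extended bilinearly to complex arguments, and real linear maps are extended complex linearly.

An \emph{elasticity tensor} is a symmetric positive definite linear map $\sC$ on $\Sym_d$; it does not depend on $x$. With $\eps(u)=\frac12(\nabla u+\nabla u^T)$, we take
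\begin{gather*}
H=L_2(\Omega)^d,\qquad\V=H^1(\Omega)^d,\qquad\V_0=H^1_0(\Omega)^d,\\
a(u,v)=\int_\Omega\sC\eps(u):\overline{\eps(v)}\,dx .
\end{gather*}
Korn's inequality $\|u\|_{H^1}\le c(\|\eps(u)\|_{L_2}+\|u\|_{L_2})$ holds on Lipschitz domains \cite{Ni81}, so the hypotheses of Section 2 are satisfied. The operators $A_D$ and $A_N$ are the clamped and the traction-free realisations of
\[
Au=-\divg\sC\eps(u),
\]
and $M(\lambda)$ takes the boundary displacement of a solution of $Au=\lambda u$ to its traction. The kernel of $A_N$ is the space of rigid motions, so
\[
0=\lambda_1^N=\dots=\lambda_n^N<\lambda_{n+1}^N .
\]

The symbol of $A$ is the acoustic tensor $\sA(\xi)$, given by
\begin{equation}\label{3.1}
\sA(\xi)p=\sC(\xi\odot p)\,\xi,\qquad \sA(\xi)p\cdot q=\sC(\xi\odot p):(\xi\odot q).
\end{equation}
For real $\xi$ it is symmetric and $\sA(\xi)\ge c|\xi|^2$ with $c>0$. For a plane wave $u=p\,e^{\iu\xi\cdot x}$ we have
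\[
\eps(u)=\iu(\xi\odot p)e^{\iu\xi\cdot x},\qquad Au=\sA(\xi)p\,e^{\iu\xi\cdot x}.
\]

\begin{lemma}\label{L:ucp}
For every $\lambda>0$, $K_D(\lambda)\cap K_N(\lambda)=\{0\}$.
\end{lemma}

\begin{proof}
Let $u$ lie in the intersection, and let $\hat u$ be the Fourier transform of its extension by zero. Take $v=p\,e^{\iu\xi\cdot x}$ with $p,\xi\in\R^d$. Since $u\in\V_0$, integration by parts gives
\begin{equation}\label{3.2}
0=a_\lambda(u,v)=\hat u(\xi)\cdot(\sA(\xi)-\lambda)p .
\end{equation}
Hence $\hat u(\xi)=0$ for large $|\xi|$. As $\hat u$ is entire, $u=0$.
\end{proof}

Our neutral subspaces will not depend on $\Omega$, because the integrand of $a_\lambda$ will vanish identically.

\begin{definition}
A space $F$ of real analytic functions $\R^d\to\C^d$ is \emph{pointwise neutral at $\lambda$} if, for all $u,v\in F$,
\begin{equation}\label{3.3}
Au=\lambda u\quad\text{and}\quad\sC\eps(u):\overline{\eps(v)}=\lambda\,u\cdot\bar v\quad\text{on }\R^d .
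\end{equation}
\end{definition}

The restrictions to $\Omega$ of the elements of such a space form a neutral subspace of $Z_\lambda$. Restriction is injective by analyticity, so it preserves dimensions and direct sums. Note also that $u(x)\mapsto u(cx)$, $c>0$, takes a space that is pointwise neutral at $\lambda$ to one that is pointwise neutral at $c^2\lambda$.

For comparison, we first record what plane waves with a single direction give.

\begin{proposition}\label{P:d}
For every elasticity tensor, $\lambda^N_{k+d}<\lambda_k^D$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $\omega\in\R^d$ be a unit vector and let $p_1,\dots,p_d$ be real orthonormal eigenvectors of $\sA(\omega)$, with eigenvalues $c_j>0$. Put $\tau_j=(\lambda/c_j)^{1/2}$ and $u_j=p_je^{\iu\tau_j\omega\cdot x}$. Then $Au_j=\lambda u_j$. By \eqref{3.1}, both sides of the second identity in \eqref{3.3} equal $\lambda\delta_{jl}$ for $u=u_j$, $v=u_l$. Different directions $\omega$ give disjoint sets of wave vectors, so the sum of the corresponding spaces is direct. The result follows from Lemma \ref{L:ucp} and Proposition \ref{P:abs}(ii).
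\end{proof}

\subsection{The waves attached to a simplex}

Let $v_0,\dots,v_d\in\R^d$ be affinely independent. To the edge joining $v_j$ and $v_l$ we attach the plane wave
\begin{equation}\label{3.4}
u_{jl}(x)=(v_j-v_l)\,e^{\iu(v_j+v_l)\cdot x},\qquad 0\le j<l\le d .
\end{equation}
Its polarisation is the edge, and its wave vector is twice the midpoint of the edge. Affine independence implies that the $n$ wave vectors are distinct, so the waves are linearly independent. It turns out that they span a pointwise neutral space as soon as each of them solves the equation.

\begin{proposition}\label{P:simplex}
Let $\lambda>0$ and assume that
\begin{equation}\label{3.5}
\sA(v_j+v_l)(v_j-v_l)=\lambda(v_j-v_l)\quad\text{for }0\le j<l\le d .
\end{equation}
Then the span $F$ of the waves \eqref{3.4} has dimension $n$ and is pointwise neutral at $\lambda$.
\end{proposition}

\begin{proof}
By \eqref{3.5}, $Au=\lambda u$ for $u\in F$. Define a linear map $\Gamma:\R^d\to\Sym_d$ on the basis $\{v_j-v_0\}_{j=1}^d$ by
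\[
\Gamma(v_j-v_0)=v_j\otimes v_j-v_0\otimes v_0 .
\]
Taking differences, we find for all $j,l$ that
\begin{equation}\label{3.6}
\Gamma(v_j-v_l)=v_j\otimes v_j-v_l\otimes v_l=(v_j+v_l)\odot(v_j-v_l).
\end{equation}
Thus $\eps(u_{jl})=\iu\Gamma u_{jl}$ for every edge, and therefore
\begin{equation}\label{3.7}
\eps(u)=\iu\Gamma u\quad\text{for all }u\in F .
\end{equation}

Consider the real symmetric bilinear form
\[
b(p,q)=\sC\Gamma p:\Gamma q-\lambda\,p\cdot q .
\]
By \eqref{3.6}, \eqref{3.1} and \eqref{3.5}, $b(p,p)=0$ whenever $p=v_j-v_l$. Consequently,
\begin{multline*}
2b(v_j-v_0,v_l-v_0)=b(v_j-v_0,v_j-v_0)+b(v_l-v_0,v_l-v_0)\\
-b(v_j-v_l,v_j-v_l)=0
\end{multline*}
for all $j,l$, which means that $b=0$. For $u,v\in F$, \eqref{3.7} now gives
\[
\sC\eps(u):\overline{\eps(v)}=\sC\Gamma u:\Gamma\bar v=\lambda\,u\cdot\bar v .\qedhere
\]
\end{proof}

\subsection{Isotropic materials}\label{S:iso}

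An isotropic elasticity tensor has the form
\begin{equation}\label{3.8}
\sC X=2\mu X+\kappa(\tr X)I,\qquad\mu>0,\quad2\mu+d\kappa>0,
\end{equation}
with Lam\'e constants $\kappa$ and $\mu$. Its acoustic tensor is
\[
\sA(\xi)p=\mu|\xi|^2p+(\kappa+\mu)(\xi\cdot p)\xi .
\]
Let $v_0,\dots,v_d$ be the vertices of a regular simplex with centre $0$ and circumradius $\varrho$. For $j\ne l$ we have $v_j\cdot v_l=-\varrho^2/d$, so
\begin{equation}\label{3.9}
(v_j+v_l)\cdot(v_j-v_l)=0,\qquad|v_j+v_l|^2=2\varrho^2(1-1/d)>0 .
\end{equation}
All the waves \eqref{3.4} are therefore shear waves of the same frequency, and \eqref{3.5} holds with $\lambda=2\mu\varrho^2(1-1/d)$. For $d=2$ they are three waves travelling at angles of $120^\circ$ to each other. For $d=3$ they are six waves travelling in both directions along three orthogonal axes. We arrive at the main result.

\begin{theorem}\label{T:iso}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\sC$ be given by \eqref{3.8}. Then the traction-free and the clamped eigenvalues satisfy
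\[
\lambda^N_{k+d(d+1)/2}<\lambda_k^D\quad\text{for all }k\ge1 .
\]
\end{theorem}

\begin{proof}
Given $\lambda>0$, choose $\varrho$ with $2\mu\varrho^2(1-1/d)=\lambda$. By Proposition \ref{P:simplex}, each rotation of the simplex gives an $n$-dimensional neutral subspace of $Z_\lambda$.

For nonzero $\xi,\eta\in\R^d$, the rotations taking $\xi$ to $\eta$ form a null set in $SO(d)$. The wave vectors are nonzero by \eqref{3.9}. We can therefore choose inductively an infinite sequence of rotated simplices whose sets of wave vectors are pairwise disjoint. The sum of the corresponding neutral subspaces is direct. Lemma \ref{L:ucp} and Proposition \ref{P:abs}(ii) complete the proof.
\end{proof}

\subsection{Anisotropic materials in the plane}

For a general tensor it is easier to look for the map $\Gamma$ in \eqref{3.7} than for a simplex. Let $t=(t_{jlm})$ be a real tensor, symmetric in all three indices. For a vector $p$, define the symmetric matrix $t(p)$ by
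\[
t(p)_{jl}=\sum_m t_{jlm}p_m .
\]
With $e_1,\dots,e_d$ denoting the standard basis, put
\[
S(t)_{jl}=t(e_j):\sC^{-1}t(e_l).
\]
The matrix $S(t)$ is real and symmetric, and it has positive trace when $t\ne0$.

\begin{lemma}\label{L:t}
If $S(t)=\lambda I$, then the real analytic solutions on $\R^d$ of
\begin{equation}\label{3.10}
\eps(u)=\iu\,\sC^{-1}t(u)
\end{equation}
form a space that is pointwise neutral at $\lambda$.
\end{lemma}

\begin{proof}
For solutions $u,v$ we have
\[
\sC\eps(u):\overline{\eps(v)}=t(u):\sC^{-1}t(\bar v)=\lambda\,u\cdot\bar v .
\]
Using the full symmetry of $t$, and then \eqref{3.10}, we get
\[
(\divg t(u))_j=\sum_{l,m}t_{jlm}\partial_lu_m=t(e_j):\eps(u)=\iu\,t(e_j):\sC^{-1}t(u)=\iu\lambda u_j .
\]
Hence $Au=-\iu\divg t(u)=\lambda u$.
\end{proof}

Two things remain to be shown when $d=2$: that such a tensor $t$ exists, and that the overdetermined system \eqref{3.10} has three independent solutions.

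\begin{lemma}\label{L:wind}
Let $d=2$ and $\lambda>0$. There is a real, fully symmetric $t$ with $S(t)=\lambda I$.
\end{lemma}

\begin{proof}
The fully symmetric tensors form a real vector space $\mathcal T$ of dimension $4$, so $\mathcal T\setminus\{0\}$ is simply connected. Define $\Phi:\mathcal T\to\C$ by
\[
\Phi(t)=S(t)_{11}-S(t)_{22}+2\iu S(t)_{12}.
\]
For $\omega=(\cos\theta,\sin\theta)$, let $t_\theta=\omega\otimes\omega\otimes\omega$. Then
\[
S(t_\theta)=c(\theta)\,\omega\otimes\omega,\qquad c(\theta)=(\omega\otimes\omega):\sC^{-1}(\omega\otimes\omega)>0 .
\]
Hence $\Phi(t_\theta)=c(\theta)e^{2\iu\theta}$, which winds twice around $0$ as $\theta$ runs through $[0,2\pi]$. It follows that $\Phi$ vanishes at some $t\ne0$. There $S(t)$ is a positive multiple of $I$, and a rescaling of $t$ gives the result.
\end{proof}

\begin{lemma}\label{L:prol}
Let $G$ be any linear map from $\C^2$ to the complex symmetric $2\times2$ matrices. Then $\eps(u)=Gu$ has three linearly independent real analytic solutions on $\R^2$.
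\end{lemma}

\begin{proof}
We adjoin the rotation $w=\frac12(\partial_1u_2-\partial_2u_1)$ as a third unknown and construct a system $\partial_jU=B_jU$ for $U=(u_1,u_2,w)^T$.

Let $f_1,f_2,f_3$ be the standard column vectors in $\C^3$, and $\pi_1,\pi_2,\pi_3$ the dual row vectors. Write $(Gu)_{jl}=g_{jl}U$, where each $g_{jl}$ is a linear combination of $\pi_1$ and $\pi_2$. Define the first two rows of the $3\times3$ matrices $B_1,B_2$ by
\begin{equation}\label{3.11}
\begin{aligned}
\pi_1B_1&=g_{11},&\qquad\pi_1B_2&=g_{12}-\pi_3,\\
\pi_2B_1&=g_{12}+\pi_3,&\qquad\pi_2B_2&=g_{22}.
\end{aligned}
\end{equation}
These rows already determine the products $g_{jl}B_m$, so we may define the third rows by
\begin{equation}\label{3.12}
\pi_3B_1=g_{12}B_1-g_{11}B_2,\qquad\pi_3B_2=g_{22}B_1-g_{12}B_2 .
\end{equation}

We claim that $D=B_1B_2-B_2B_1$ vanishes. By \eqref{3.11} and \eqref{3.12},
\[
\pi_1B_1B_2=g_{11}B_2=\pi_1B_2B_1,\qquad\pi_2B_1B_2=g_{22}B_1=\pi_2B_2B_1 .
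\]
Thus $D=f_3r$ for some row vector $r$. Every commutator of this form satisfies
\[
\tr D=\tr(DB_1)=\tr(DB_2)=0 ,
\]
so $r$ annihilates $f_3$, $B_1f_3$ and $B_2f_3$. By \eqref{3.11}, $B_1f_3\in f_2+\C f_3$ and $B_2f_3\in-f_1+\C f_3$. The three vectors therefore span $\C^3$, and $r=0$.

For $U_0\in\C^3$, the function $U(x)=\exp(x_1B_1+x_2B_2)U_0$ now satisfies $\partial_jU=B_jU$. By \eqref{3.11}, $u=(\pi_1U,\pi_2U)$ solves $\eps(u)=Gu$, and $\partial_1u_2-\partial_2u_1=2\pi_3U$. In particular $u$ determines $U_0$, so these solutions form a three-dimensional space.
\end{proof}

Together the three lemmas yield:

\begin{theorem}\label{T:plane}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $\sC$ be an arbitrary elasticity tensor. Then
\[
\lambda^N_{k+3}\le\lambda_k^D\quad\text{for all }k\ge1 .
\]
\end{theorem}

\begin{proof}
For $\lambda>0$, take $t$ from Lemma \ref{L:wind} and apply Lemma \ref{L:prol} with $Gp=\iu\,\sC^{-1}t(p)$. By Lemma \ref{L:t} we obtain a three-dimensional neutral subspace of $Z_\lambda$. Now use Proposition \ref{P:abs}(i).
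\end{proof}

In terms of the $M$-function, the bound that we have obtained is best possible.

\begin{corollary}
In the situation of Theorem \ref{T:iso} or Theorem \ref{T:plane}, the displacement-to-traction map satisfies $n_-(M(\lambda))\ge d(d+1)/2$ for every $\lambda>0$ outside the spectrum of $A_D$. Equality holds for $0<\lambda<\lambda^N_{n+1}$.
\end{corollary}

\begin{proof}
The inequality is part of Proposition \ref{P:abs}(i). For $0<\lambda<\lambda^N_{n+1}$ we have $N_N(\lambda)=n$, and $N_D(\lambda)=0$ because $\lambda^N_{n+1}\le\lambda^D_1$. Lemma \ref{L:count} gives equality.
\end{proof}

\section{Examples}

\subsection{Crystals in three dimensions}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. We write $C_{jl}$ for the moduli of $\sC$ in Voigt's notation. By scaling, it suffices to construct a pointwise neutral space for one value of $\lambda>0$.

\begin{example}[Cubic symmetry]
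Suppose that $\sC$ is orthotropic with respect to the coordinate planes and that $C_{44}=C_{55}=C_{66}$. This includes all cubic crystals. Then $\sA(e_j)$ acts as multiplication by $C_{44}$ on $e_j^\perp$. Take the tetrahedron with vertices
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\]
For each edge, $v_j+v_l=\pm2e_m$ for some $m$, and $v_j-v_l\perp e_m$. Hence \eqref{3.5} holds with $\lambda=4C_{44}$. Propositions \ref{P:simplex} and \ref{P:abs}(i) give $\lambda^N_{k+6}\le\lambda_k^D$ for all $k$.
\end{example}

Next, let $\sC$ be transversely isotropic with axis $e_3$. Put
\[
K=C_{11}-C_{66},\qquad L=C_{13}+C_{44}.
\]
Positivity of $\sC$ implies that $K$, $C_{44}$ and $C_{66}$ are positive. Let $\xi=r\omega+se_3$, where $\omega\perp e_3$ is a unit vector. The vector $e_3\times\omega$ is an eigenvector of $\sA(\xi)$ with eigenvalue $C_{66}r^2+C_{44}s^2$. On the span of $\omega$ and $e_3$, the matrix of $\sA(\xi)$ is
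\begin{equation}\label{4.1}
\begin{pmatrix}C_{11}r^2+C_{44}s^2&Lrs\\ Lrs&C_{44}r^2+C_{33}s^2\end{pmatrix}.
\end{equation}

\begin{proposition}
If $\sC$ is transversely isotropic and
\begin{equation}\label{4.2}
C_{11}>C_{44},\qquad K(C_{33}-C_{44})>C_{13}^2-C_{44}^2,
\end{equation}
then $\lambda^N_{k+6}\le\lambda_k^D$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $\omega_1,\omega_2,\omega_3\perp e_3$ be unit vectors with sum zero. For $r>0$ and $s\in\R$, the points
\[
v_0=\tfrac12(s-1)e_3,\qquad v_j=r\omega_j+\tfrac12(s+1)e_3,\quad j=1,2,3,
\]
are affinely independent. If $\{j,l,m\}=\{1,2,3\}$, then $v_j+v_l=-r\omega_m+(s+1)e_3$ and $v_j-v_l$ is parallel to $e_3\times\omega_m$. So \eqref{3.5} holds for these three edges with
\[
\lambda=C_{66}r^2+C_{44}(s+1)^2>0 .
\]
For the other edges, $v_j+v_0=r\omega_j+se_3$ and $v_j-v_0=r\omega_j+e_3$. By \eqref{4.1}, condition \eqref{3.5} then reads
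\[
C_{11}r^2+C_{44}s^2+Ls=\lambda,\qquad Lr^2s+C_{44}r^2+C_{33}s^2=\lambda .
\]
The first equation is equivalent to
\begin{equation}\label{4.3}
Kr^2=C_{44}+(C_{44}-C_{13})s .
\end{equation}
Subtracting the first equation from the second and inserting \eqref{4.3}, we are left with $P(s)=0$, where
\[
P(s)=\bigl(C_{44}+(C_{44}-C_{13})s\bigr)(Ls+C_{44}-C_{11})+K\bigl((C_{33}-C_{44})s^2-Ls\bigr).
\]
By \eqref{4.2}, $P(0)<0$ and the coefficient $C_{44}^2-C_{13}^2+K(C_{33}-C_{44})$ of $s^2$ is positive. So $P$ has one positive and one negative root. Choose a root with $(C_{44}-C_{13})s\ge0$; then \eqref{4.3} defines $r>0$. Propositions \ref{P:simplex} and \ref{P:abs}(i) now apply.
\end{proof}

Conditions \eqref{4.2} define an open set of transversely isotropic tensors. This set contains all the isotropic ones, for which the two conditions reduce to $\kappa+\mu>0$.

\begin{example}[One plane of symmetry]
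Suppose only that $\sC$ is invariant under the reflection $x_3\mapsto-x_3$. Then $\sC$ preserves the span $Y$ of $e_1\odot e_3$ and $e_2\odot e_3$, as well as $Y^\perp$. Let $\sC'$ be the compression of $\sC$ to the upper left $2\times2$ block, and let $F'$ be the three-dimensional space constructed for $\sC'$ in the proof of Theorem \ref{T:plane}.

For $u'\in F'$, the field $u=(u'(x_1,x_2),0)$ has strain and stress in $Y^\perp$, and both are independent of $x_3$. These fields therefore satisfy \eqref{3.3}. The field $w=e_3e^{\iu\tau x_1}$ has strain and stress in $Y$, and it solves $Aw=\lambda w$ when $\tau^2C_{55}=\lambda$. It satisfies \eqref{3.3} with itself, and both sides of the second identity vanish for the pair $u,w$. We obtain a pointwise neutral space of dimension $4$, so $\lambda^N_{k+4}\le\lambda_k^D$ for all $k$.
\end{example}

\subsection{The Stokes operator}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. In Section 2 we now take $H=L_2(\Omega)^d$ and
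\begin{gather*}
\V=\{u\in H^1(\Omega)^d\mid\divg u=0\},\qquad\V_0=\V\cap H^1_0(\Omega)^d,\\
a(u,v)=2\int_\Omega\eps(u):\overline{\eps(v)}\,dx .
\end{gather*}
Then $A_D$ is the Stokes operator with the no-slip condition, and $A_N$ is the Stokes operator with the stress-free condition. The kernel of $A_N$ again consists of the rigid motions. For this boundary condition, the following result raises the shift $1$ of \cite{DE22} to the dimension of the kernel.

\begin{theorem}
The stress-free and the no-slip Stokes eigenvalues satisfy
\[
\lambda^N_{k+d(d+1)/2}<\lambda_k^D\quad\text{for all }k\ge1 .
\]
\end{theorem}

\begin{proof}
The form $a$ is the restriction of the elastic form with $\mu=1$ and $\kappa=0$. The waves of Section \ref{S:iso} are divergence free by \eqref{3.9}. The spaces used in the proof of Theorem \ref{T:iso} are therefore neutral subspaces of the present $Z_\lambda$, and their sum is direct.

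It remains to check that $K_D(\lambda)\cap K_N(\lambda)=\{0\}$. For $u$ in this intersection, \eqref{3.2} holds whenever $p\perp\xi$, and gives
\[
(|\xi|^2-\lambda)\,\hat u(\xi)\cdot p=0 .
\]
The extension of $u$ by zero is divergence free, so also $\hat u(\xi)\cdot\xi=0$. Thus $\hat u$ vanishes off the sphere $|\xi|^2=\lambda$, apart possibly from $\xi=0$, and hence $u=0$. Proposition \ref{P:abs}(ii) applies.
\end{proof}

\end{document}
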